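\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\title{Hawking spectrum, horizon regularity\\ and the spins of the $W_{1+\infty}$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $W_{1+\infty}$ currents of a fermion near a Kerr horizon are known to carry the moments of the Hawking spectrum when all of them are regular at the horizon. We determine exactly which of these regularity conditions force the radiation to be thermal. Regularity of the spins in a set $\Sigma$ implies the Fermi--Dirac spectrum if and only if $\Sigma$ contains spin one, every even spin, and odd spins whose reciprocals have a divergent sum. The whole two--point function then becomes thermal at late times, without any assumption of stationarity. For stationary states the horizon values of the currents are the coefficients of an orthogonal expansion of the spectrum, which gives an inversion formula and a sum rule. For such states the spins up to $L$ fix the correlations over times up to $(4/\kappa)\log L$, to leading order, and the constant 4 is optimal. All results refer to the two--dimensional near--horizon theory.
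\end{abstract}

\section{Introduction}

This paper takes up the analysis of Bonora, Cvitan, Pallua and Smoli\'c \cite{III}, which continues \cite{I,II} and will be called III below. In III the Dirac field near a Kerr horizon is reduced to free two--dimensional fermions, and their $W_{1+\infty}$ currents are made covariant. Regularity of these currents at the horizon is then shown to give the moments of the Hawking spectrum. This is done for all spins when the azimuthal number $m$ vanishes, and up to spin 8 otherwise. For $m\neq0$ the authors remark that the moments, which mix particles and antiparticles, do not suffice to recover the spectrum.

The idea of deriving Hawking radiation \cite{Hawking} from the regularity of a local current goes back to Christensen and Fulling \cite{CF}, and was revived in \cite{RW,IUW}. In that form it yields the fluxes of energy and charge. Iso, Morita and Umetsu extended it to higher spins \cite{IMU1,IMU2,IMU3}. Imposing regularity on every spin, they obtained all the moments, chemical potential included, as the coefficients of a formal power series which is that of the thermal propagator. Recently the same kind of covariant construction has been applied to the square of the energy--momentum tensor \cite{NBF}. A different line of work \cite{FH,KW} derives thermality in four dimensions from the short distance behaviour of the full two--point function at the horizon.

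The method of currents assumes much less than \cite{FH,KW}, since it only uses mean values of local operators as the horizon is approached from outside. The works just quoted leave open how much these mean values imply. They probe only the Taylor coefficients of the two--point function at coincident points, and a smooth function is not determined by its Taylor series. Nor is it clear whether the whole $W_{1+\infty}$ tower is needed.

Here we settle both questions. Our main result (Theorem \ref{main}) is that regularity of the spins in a set $\Sigma$ forces the Hawking spectrum if and only if
\begin{equation}\label{cond}
1\in\Sigma,\qquad \{2,4,6,\dots\}\subset\Sigma,\qquad
\sum_{s\in\Sigma,\ s\ {\rm odd}}\frac1s=\infty .
\end{equation}
When (\ref{cond}) holds, the two--point function converges at late times to the thermal one, whether or not the state is stationary. In particular the spectra of particles and antiparticles are fixed separately, for every $m$. Not a single even spin can be omitted. Among the odd spins above one, the primes are enough, while the perfect squares are not. We also recover a stationary spectrum from the horizon values of the currents when these do not vanish (Theorem \ref{sumrule}), and we find how much is fixed by finitely many spins (Theorem \ref{finite}).

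The ingredient we add to the method is the Pauli principle. Its use to control point--split currents is familiar from quantum energy inequalities \cite{FV}. We will see that it also makes the odd currents analytic in the spin, in the spirit of the Froissart--Gribov formula and its conformal versions \cite{CH,IKMPS}. The polynomials that appear, and their properties, are due to Bateman \cite{Bateman,Koelink}.

In section 2 we describe the fermion and its states. In section 3 we evaluate the covariant currents at the horizon and state the main result. Section 4 treats stationary states and shows that (\ref{cond}) is necessary. Section 5 shows that it is sufficient. Section 6 deals with finitely many currents, and section 7 with the role of the $W_{1+\infty}$ algebra. Two Appendices contain auxiliary calculations for sections 4 and 6.

\section{The two--dimensional fermion}

We start from the reduction carried out in III. Each partial wave is a free massless fermion in the metric and electrostatic potential
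\[
ds^2=f\,dt^2-\frac{dr^2}{f},\qquad f=\frac{(r-r_+)(r-r_-)}{r^2+a^2},\qquad V=\frac{ma}{r^2+a^2}.
\]
We assume that the surface gravity $\kappa=f'(r_+)/2$ is positive, and we put $\mu=V(r_+)=m\Omega$. We use units with $\hbar=\kappa=1$, and light--cone coordinates $u=t-r_*$, $v=t+r_*$, where $dr_*=dr/f$. The outgoing modes are described by a chiral field with $\{\Psi(u),\Psi^\dagger(u')\}=\delta(u-u')$.

All the currents are bilinear, so their mean values depend only on
\[
C(u,u')=e^{i\mu(u-u')}\langle\Psi^\dagger(u')\Psi(u)\rangle .
\]
By the anticommutation relations this is the kernel of an operator on $L^2(\R)$ with
\begin{equation}\label{pauli}
0\le C\le1 .
\end{equation}
This is the Pauli principle. Conversely, every such operator is the two--point function of a quasi--free state. By a \emph{state} we will mean an operator (\ref{pauli}) whose kernel differs from $i/[2\pi(u-u'+i0)]$ by a smooth function on $\R^2$. This is the Hadamard condition outside the horizon. It ensures that the currents exist, and imposes no bound on them as $u\to\infty$.

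Let $D=i\p_u$. Its eigenvalue $\nu$ corresponds to the frequency $\omega=\mu+\nu$ at infinity. We write
\[
n(\nu)=\frac1{e^{2\pi\nu}+1},\qquad n_0(\nu)=\theta(-\nu),\qquad
\rho(\nu)=-n'(\nu)=2\pi n(1-n)=\frac\pi2\sech^2\pi\nu .
\]
The Hawking two--point function is $n(D)$, whose kernel is $i/[4\pi\sinh\half(u-u'+i0)]$. A general state has the form
\begin{equation}\label{w}
C=n(D)+w,\qquad -n(D)\le w\le 1-n(D),
\end{equation}
where $w$ has a smooth hermitian kernel $w(u,u')$.

A state is stationary if $C=N(D)$ for a function $0\le N\le1$. Then $N$ is the occupation number of particles for $\omega>0$, and $1-N$ is that of antiparticles for $\omega<0$. Thus $N=n$ means that both have the Hawking spectrum. All the moments of $|N-n|$ are finite. Indeed $\nu(N-n_0)$ is nonnegative and has a smooth Fourier transform, and such a function has finite moments by Fatou's lemma.

We will often use the Pauli principle in the following form. Let $Q$ and $Q_0$ take values in $[0,1]$, and let $Q-n_0$ and $Q_0-n_0$ have finite moments. Both differences have the sign of $\nu$. Therefore
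\begin{equation}\label{sign}
\int|\nu|^k|Q-n_0|\,d\nu=\int|\nu|^k|Q_0-n_0|\,d\nu+\int\nu^k(Q-Q_0)\,d\nu,\qquad k\ {\rm odd}.
\end{equation}

\section{Higher spin covariant currents}

Throughout, $\ell=s-1$. Let us recall the construction of III. Along a ray $v={\rm const}$ introduce the affine parameter $\lambda$ and the Wilson line phase $\alpha$ by $d\lambda=f\,du$ and $d\alpha=V\,du$, and set $\hat\Psi=f^{-1/2}e^{i\alpha}\Psi$. The mean value of the covariant version of the $W_{1+\infty}$ current of spin $s$ \cite{BPRSS} is
\begin{equation}\label{J}
J^{(s)}_{u\dots u}=\frac{i^\ell f^s}{\binom{2\ell}{\ell}}\sum_{k=0}^\ell(-1)^k\binom\ell k^2
\p_{\lambda'}^k\p_\lambda^{\ell-k}
\left[\langle\hat\Psi^\dagger(\lambda')\hat\Psi(\lambda)\rangle-\frac{i}{2\pi(\lambda-\lambda'+i0)}\right]_{\lambda'=\lambda}.
\end{equation}
The overall constant plays no role in regularity. We have chosen it so that, in a stationary state, the flux at infinity is $\frac1{2\pi}\int\omega^{s-1}[N(\omega-\mu)-\theta(-\omega)]\,d\omega$.

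The background enters (\ref{J}) polynomially, through $\p_u\log f$, $V$ and their $u$ derivatives. On functions of $r$ we have $\p_u=-\half f\p_r$. Hence, as $r\to r_+$ at fixed $u$, these quantities tend to $-1$, $\mu$ and $0$ respectively. The limit of (\ref{J}) is therefore obtained by putting $f=e^{-u}$, $\alpha=\mu u$ and $\lambda=U=-e^{-u}$, the Kruskal coordinate. The square bracket becomes $e^{(u+u')/2}w(u,u')$. Moreover
\[
\p_U^k\circ e^{u/2}=e^{(k+1/2)u}\,(\half+\p_u)_k,\qquad (z)_k=z(z+1)\cdots(z+k-1).
\]
The limit is thus $H_s(u)/(2\pi c_\ell)$, where $c_\ell=\binom{2\ell}\ell/\ell!$ and
\begin{equation}\label{H}
H_s(u)=\frac{2\pi i^\ell}{\ell!}\sum_{k=0}^\ell(-1)^k\binom\ell k^2
(\half+\p_{u'})_k\,(\half+\p_u)_{\ell-k}\,w(u,u')\Big|_{u'=u}.
\end{equation}

The same calculation shows that the current normal ordered in $U$, in the gauge regular at the horizon, is proportional to $|U|^{-s}H_s$. To ask that it be finite at $U=0$, as in \cite{IMU2}, is to ask that $H_s=O(e^{-su})$. We will need less. We call the spin $s$ \emph{regular} if
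\begin{equation}\label{reg}
\lim_{t\to\infty}\int\gamma(u-t)\,H_s(u)\,du=0\qquad\hbox{for all }\gamma\in C_c^\infty(\R).
\end{equation}
In a stationary state $H_s$ is constant, and both conditions say that $J^{(s)}_{u\dots u}$ vanishes at $r=r_+$. This is the boundary condition from which the fluxes are computed in III and in \cite{IMU3}.

Write $w_t(u,u')=w(u+t,u'+t)$. We can now state the main result.

\begin{theorem}\label{main}
For a set $\Sigma$ of positive integers the following are equivalent.
\begin{itemize}
\item[(a)] In every state in which the spins in $\Sigma$ are regular, $w_t\to0$ as $t\to\infty$, together with all its derivatives, uniformly on compact subsets of $\R^2$.
\item[(b)] In every stationary state in which the spins in $\Sigma$ are regular, $N=n$ almost everywhere.
\item[(c)] $\Sigma$ satisfies (\ref{cond}).
\end{itemize}
\end{theorem}

Clearly (a) implies (b). We prove that (b) implies (c) in section 4, and that (c) implies (a) in section 5. Under (a) all spins are regular, and at late times the flux at infinity of each of them tends to
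\[
\frac1{2\pi}\int\omega^{s-1}\big[n(\omega-\mu)-\theta(-\omega)\big]d\omega=\frac1{2\pi s}\int(\mu+\nu)^s\rho(\nu)\,d\nu .
\]
These are the Hawking moments of III and \cite{IMU2}.

Let us record one property of (\ref{H}). Put
\[
W(X,x)=w(X+\tfrac x2,X-\tfrac x2),\qquad M_k(X)=2\pi\,(i\p_x)^kW(X,x)\big|_{x=0}.
\]
The differential operator in (\ref{H}) has order $\ell$, and it is multiplied by $(-1)^\ell$ under $\p_u\leftrightarrow\p_{u'}$, that is under $\p_x\to-\p_x$. Since $\sum_k\binom\ell k^2=\binom{2\ell}\ell$, it follows that
\begin{equation}\label{tri}
H_{\ell+1}=c_\ell M_\ell+\sum_{1\le j\le\ell/2}R_{\ell j}(\p_X)\,M_{\ell-2j},
\end{equation}
where the $R_{\ell j}$ are polynomials with constant coefficients. This system is triangular. So each $M_k$ with $k$ odd is a finite linear combination of even spin currents and their derivatives. Also, if all the $H_s$ vanish identically, then $w$ vanishes to infinite order on the diagonal.

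\section{Stationary states}

Let us consider first a stationary state. Then $w=\frac1{2\pi}\int e^{-i\nu(u-u')}(N-n)\,d\nu$, and (\ref{H}) becomes
\begin{equation}\label{Hp}
H_s=\int p_{s-1}\,(N-n)\,d\nu,\qquad
p_\ell(\nu)=\frac{i^\ell}{\ell!}\sum_{k=0}^\ell(-1)^k\binom\ell k^2(\half+i\nu)_k\,(\half-i\nu)_{\ell-k}.
\end{equation}
The substitution $k\to\ell-k$ shows that $p_\ell$ is real and has parity $(-1)^\ell$. Its leading term is $c_\ell\nu^\ell$. The first few are
\[
p_0=1,\qquad p_1=2\nu,\qquad p_2=3\left(\nu^2-\tfrac1{12}\right),\qquad p_3=\tfrac{10}3\left(\nu^3-\tfrac7{20}\nu\right).
\]
As a check, $-\frac1{12}$ and $-\frac7{20}$ are the coefficients $T/6$ and $7T/10$ in the currents $J^{(3)}$ and $J^{(4)}$ of III, at the horizon value $T=-\half$.

These are Bateman's polynomials. As we recall in Appendix A, they form a complete orthogonal system in $L^2(\rho\,d\nu)$, with
\begin{equation}\label{orth}
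\int p_\ell\,p_{\ell'}\,\rho\,d\nu=\frac{\delta_{\ell\ell'}}{2\ell+1}.
\end{equation}
The weight $\rho$ is, up to a factor, the variance of the thermal occupation number. So the horizon values of the currents are the expansion coefficients of $(N-n)/\rho$.

\begin{theorem}\label{sumrule}
In every stationary state
\begin{equation}\label{parseval}
\sum_{s=1}^\infty(2s-1)H_s^2=\frac1{2\pi}\int\frac{(N-n)^2}{n(1-n)}\,d\nu ,
\end{equation}
where both sides may be infinite. When they are finite,
\begin{equation}\label{inv}
N=n+\rho\sum_{s=1}^\infty(2s-1)H_s\,p_{s-1},
\end{equation}
and the series converges in $L^2(\rho\,d\nu)$.
\end{theorem}

If the right hand side of (\ref{parseval}) is finite, then $(N-n)/\rho\in L^2(\rho\,d\nu)$, and both formulas follow from (\ref{orth}) and completeness. Suppose instead that the left hand side is finite, and let $h\in L^2(\rho\,d\nu)$ be the sum of the series in (\ref{inv}). Then $N-n$ and $\rho h$ have the same moments, and $\int e^{|\nu|}\rho|h|\,d\nu<\infty$ by the Schwarz inequality. Apply (\ref{sign}) with $Q=N$ and $Q_0=n$, divide by $k!$ and sum over odd $k$. We get
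\[
\int\sinh|\nu|\;|N-n_0|\,d\nu\le\int\sinh|\nu|\,\big(|n-n_0|+\rho|h|\big)\,d\nu<\infty .
\]
The Fourier transform of $N-n-\rho h$ is therefore analytic in a strip. All its derivatives vanish at the origin, so $N-n=\rho h$. This proves Theorem \ref{sumrule}.

\subsection{Spins that cannot be omitted}

Suppose that (\ref{cond}) fails. We look for a non--thermal spectrum of the form
\begin{equation}\label{pert}
N=n+\epsilon\,n(1-n)\,h,\qquad\epsilon>0,
\end{equation}
with $h$ real and polynomially bounded. Its kernel $w$ is smooth, and $H_s=\frac{\epsilon}{2\pi}\int h\,p_{s-1}\rho\,d\nu$. The condition $0\le N\le1$ reads
\begin{equation}\label{adm}
\epsilon\,(1-n)\,h\ge-1,\qquad\epsilon\,n\,h\le1 .
\end{equation}

Let first $s_0\notin\Sigma$, with $s_0=1$ or $s_0$ even, and take $h=p_{s_0-1}$. This is either a constant or a polynomial of odd degree with positive leading coefficient. Hence $(1-n)h$ is bounded below and $nh$ is bounded above, and (\ref{adm}) holds for small $\epsilon$. By (\ref{orth}), every spin except $s_0$ is regular in this state, and (b) fails.

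For odd $s_0\ge3$ this choice violates (\ref{adm}) for either sign of $\epsilon$, and a different construction is needed. We use the generating function, derived in Appendix A,
\begin{equation}\label{G}
G(\zeta,\nu)=\sum_{\ell\ge0}(-i\zeta)^\ell p_\ell(\nu)
=\frac1\pi\int_0^\pi\frac{(1-\zeta)^{2i\nu}}{|1-\zeta e^{i\vartheta}|^{1+2i\nu}}\,d\vartheta,\qquad0\le\zeta<1 .
\end{equation}
The integral shows that $|G(\zeta,\nu)|\le G(\zeta,0)\le{\rm const}\,(1+|\log(1-\zeta)|)$ for all real $\nu$. This bound is square integrable in $\zeta$.

Assume that the sum in (\ref{cond}) converges. M\"untz's theorem \cite{BE} states that powers $\zeta^{\ell_j}$, with distinct integers $\ell_j\ge0$, span a dense subspace of $L^2(0,1)$ if and only if $\sum_j1/(\ell_j+1)=\infty$. So there is a real nonzero $\eta\in L^2(0,1)$ orthogonal to $\zeta^{s-1}$ for all odd $s\in\Sigma$. Set
\[
h(\nu)={\rm Re}\int_0^1\eta(\zeta)\,G(\zeta,\nu)\,d\zeta .
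\]
This function is bounded, so (\ref{adm}) holds for small $\epsilon$. By (\ref{orth}), (\ref{G}) and Fubini's theorem,
\[
\int h\,p_\ell\,\rho\,d\nu=\frac{{\rm Re}\,(-i)^\ell}{2\ell+1}\int_0^1\eta(\zeta)\,\zeta^\ell d\zeta .
\]
Thus all even spins are regular, and so are the odd spins in $\Sigma$. But $h\neq0$, because the even powers of $\zeta$ span a dense subspace of $L^2(0,1)$. Again (b) fails. We have proved that (b) implies (c).

\section{Time dependent states}

We now assume (\ref{cond}), take any state in which the spins in $\Sigma$ are regular, and prove (a). The even spins will provide late time limits of the state and a bound on them. The odd spins will then show that every limit is thermal.

\subsection{Even spins}

For a real function $g$ with $\|g\|=1$, let $g_\nu(u)=g(u)e^{-i\nu u}$. The occupation numbers of this wave packet, in the given state and in the thermal one, are
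\[
Q(\nu)=\langle g_\nu,Cg_\nu\rangle,\qquad Q_0(\nu)=\langle g_\nu,n(D)g_\nu\rangle .
\]
Both lie in $[0,1]$. If $g$ is a Schwartz function, $Q_0-n_0$ decays faster than any power. The difference of the two is
\begin{equation}\label{A}
Q-Q_0=\int e^{i\nu x}A(x)\,dx,\qquad A(x)=\int g(X+\tfrac x2)\,g(X-\tfrac x2)\,W(X,x)\,dX .
\end{equation}
In both of our applications $A$ is a Schwartz function. Since the product of the two $g$'s is even in $x$, we have
\begin{equation}\label{mom}
\int\nu^k(Q-Q_0)\,d\nu=2\pi(i\p_x)^kA(0)=\sum_{0\le j\le k/2}\binom k{2j}\int\gamma_j(X)\,M_{k-2j}(X)\,dX,
\end{equation}
where $\gamma_j=(i\p_x)^{2j}[g(X+\frac x2)g(X-\frac x2)]_{x=0}$. By (\ref{tri}), for odd $k$ this involves only the even spin currents.

First we show that \emph{each derivative of $w$ is bounded in the quadrant $u,u'\ge0$}. Take a normalized real function in $C_c^\infty(\R)$ which is a nonzero constant on $[-1,1]$, and let $g$ be its translate by $u_0\ge0$. For odd $k$, (\ref{mom}) is continuous in $u_0$, and by (\ref{reg}) it tends to zero as $u_0\to\infty$. The function $Q_0$ does not depend on $u_0$. So (\ref{sign}) shows that each moment of $|Q-n_0|$ is bounded uniformly in $u_0\ge0$.

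For $\nu>0$ write $w=C-n(D)$, and for $\nu<0$ write $w=(1-n(D))-(1-C)$. An operator between $0$ and $1$ dominates its square, so in both cases
\[
\|wg_\nu\|^2\le2|Q-n_0|+2|Q_0-n_0| .
\]
Now $(wg_\nu)(u)$ is the Fourier transform in $u'$ of $w(u,u')g(u')$. By Plancherel's theorem, for each $j\ge0$ the norm of $\p_{u'}^jw$ in $L^2(\R\times[u_0-1,u_0+1])$ is bounded uniformly in $u_0\ge0$. By hermiticity the same holds with $u$ and $u'$ exchanged. Thus $\p_u^jw$ and $\p_{u'}^jw$ are uniformly bounded in $L^2$ on all squares of side 2 centred in the quadrant. The interior estimate for the elliptic operator $\p_u^{2j}+\p_{u'}^{2j}$ and the Sobolev embedding give the claim.

By the Arzel\`a--Ascoli theorem, any sequence of times tending to infinity has a subsequence along which $w_t$ converges, with all derivatives, uniformly on compact sets. It suffices to show that every such limit vanishes. From now on $w$ denotes a limit. It has three properties:
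\begin{itemize}
\item each of its derivatives is bounded on $\R^2$;
\item it satisfies (\ref{w}), since these inequalities are translation invariant and can be tested on $C_c^\infty(\R)$;
\item $H_s\equiv0$ for all $s\in\Sigma$, by (\ref{reg}).
\end{itemize}

Next we show that \emph{$w$ is symmetric}. Because of the first property we may use $g=\pi^{-1/4}e^{-(u-u_0)^2/2}$ in (\ref{A}) and (\ref{mom}), for any real $u_0$. All odd moments of $Q-Q_0$ vanish. Here $Q_0$ is the convolution of $n$ with a Gaussian, so $Q_0-n_0=O(e^{-2\pi|\nu|})$. Summing (\ref{sign}) with weights $1/k!$ we obtain
\[
\int\sinh|\nu|\;|Q-n_0|\,d\nu=\int\sinh|\nu|\;|Q_0-n_0|\,d\nu<\infty .
\]
Hence $A(x)$ is analytic for $|{\rm Im}\,x|<1$. Its odd derivatives vanish at the origin, so it is even. This says that
\[
\int e^{-(X-u_0)^2}\big[W(X,x)-W(X,-x)\big]\,dX=0\qquad\hbox{for all }u_0,\ x .
\]
A bounded continuous function whose convolution with a Gaussian vanishes is zero. Therefore $w(u,u')=w(u',u)$.

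The kernel $w$, being symmetric and hermitian, is real. Complex conjugation then leaves $w$ unchanged, while it turns $n(D)$ into $n(-D)=1-n(D)$. Combining (\ref{w}) with its conjugate we arrive at
\begin{equation}\label{two}
\pm w\le n(D),\qquad\pm w\le1-n(D).
\end{equation}

\subsection{Odd spins and analyticity in the spin}

Let $\phi\ge0$ be a Schwartz function of unit integral whose Fourier transform is supported in $[-\Lambda,\Lambda]$, and put $w^\phi=\int\phi(t)\,w_t\,dt$. This average has the three properties listed above and satisfies (\ref{two}). If $\phi(t)$ is replaced by $\phi(t/\epsilon)/\epsilon$, it converges pointwise to $w$ as $\epsilon\to0$. It is therefore enough to prove that $w^\phi=0$ for all such $\phi$ and $\Lambda$.

In frequency space, the average multiplies the kernel by the Fourier transform of $\phi$ at $\nu-\nu'$. Split the frequency axis into $(-\infty,-\Lambda)$, $[-\Lambda,\Lambda]$ and $(\Lambda,\infty)$. The two blocks of $w^\phi$ that connect the outer intervals vanish. In each of the other blocks, both frequencies lie in $[-\Lambda,\infty)$ or both lie in $(-\infty,\Lambda]$. With $K=1/(4n(\Lambda))$, we have $n\le K\sech^2\pi\nu$ on the first half--line and $1-n\le K\sech^2\pi\nu$ on the second. An inequality $\pm w^\phi\le B$ implies $|\langle g,w^\phi g'\rangle|\le\|B^{1/2}g\|\,\|B^{1/2}g'\|$. Using (\ref{two}) and summing over the blocks we get
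\[
|\langle g,w^\phi g'\rangle|\le3K\,\|Sg\|\,\|Sg'\|,\qquad S=\sech\pi D,
\]
for all $g,g'\in L^2(\R)$. Since $S$ is injective with dense range, $w^\phi=SYS$ for a bounded operator $Y$. In terms of the kernel of $S$,
\begin{equation}\label{fact}
w^\phi(u,u')=\langle\sigma_u,Y\sigma_{u'}\rangle,\qquad\sigma_u(\xi)=\frac1{2\pi}\sech\frac{u-\xi}2 .
\end{equation}
The map $u\mapsto\sigma_u\in L^2(\R)$ is holomorphic for $|{\rm Im}\,u|<\pi$, so $w^\phi$ is real analytic on $\R^2$.

The currents of (\ref{fact}) can be computed in closed form. Let $y=1/(1+e^{u-\xi})$. Then $(\half+\p_u)\sigma_u=y\sigma_u$ and $\p_uy=-y(1-y)$, and by induction
\[
(\half+\p_u)_k\,\sigma_u=k!\,y^k\sigma_u .
\]
When we insert this in (\ref{H}), the factorials cancel one of the two binomial coefficients:
\[
H_{\ell+1}(u)=2\pi i^\ell\sum_{k=0}^\ell(-1)^k\binom\ell k\,\langle y^{\ell-k}\sigma_u,\,Y\,y^k\sigma_u\rangle .
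\]
Fix $u$. Since $\pi^2\sigma_u^2\,d\xi=dy$, the map $g(y)\mapsto\pi g(y(\xi))\,\sigma_u(\xi)$ is unitary from $L^2(0,1)$ to $L^2(\R)$. Let $Y_u$ be the operator on $L^2(0,1)$ that corresponds to $Y$. For even $\ell$, the binomial theorem gives
\begin{equation}\label{spin}
H_{\ell+1}(u)=\frac2\pi\,i^\ell F(\ell),\qquad F(z)=\Tr\,(Y_u\,{\cal K}_z),
\end{equation}
where ${\cal K}_z$ is the integral operator on $L^2(0,1)$ with kernel $|y-y'|^z$.

This formula continues the odd currents to complex spin. For ${\rm Re}\,z>1$, expand $|x|^z=\sum_{j\in\mathbb Z}a_j(z)e^{i\pi jx}$ on $[-1,1]$. The coefficients are holomorphic in $z$, and $|a_0|\le1$. Parseval's identity for the derivative gives
\[
\sum_j\pi^2j^2|a_j|^2=\frac{|z|^2}{2\,{\rm Re}\,z-1}\le|z|^2 .
\]
By the Schwarz inequality, $\sum_j|a_j|$ converges locally uniformly in $z$ and is at most $1+|z|/\sqrt3$. Each kernel $e^{i\pi j(y-y')}$ is a projection of rank one. So ${\cal K}_z$ is of trace class, $F$ is holomorphic for ${\rm Re}\,z>1$, and
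\[
|F(z)|\le\|Y\|\,(1+|z|).
\]

The function $F(z)/z$ is thus bounded and holomorphic for ${\rm Re}\,z>1$. Unless it vanishes identically, its zeros obey the Blaschke condition \cite{Rudin}, which for real zeros $z_j\ge2$ reads $\sum_j1/z_j<\infty$. But $F(s-1)=0$ for every odd $s\ge3$ in $\Sigma$, and the sum in (\ref{cond}) diverges. Hence $F\equiv0$.

Since $u$ was arbitrary, all currents of $w^\phi$ with odd spin $s\ge3$ vanish identically. Spin one and the even spins belong to $\Sigma$, so they vanish too. By (\ref{tri}), $w^\phi$ vanishes to infinite order on the diagonal. Being analytic, it is zero. This completes the proof of Theorem \ref{main}.

\section{A finite number of currents}

By Theorem \ref{main}, finitely many currents never determine the spectrum. We now ask what they do determine. In a stationary state we write $w(x)$ for $w(u+x,u)$.

\begin{theorem}\label{finite}
Consider the stationary states in which the spins $1,\dots,L$ are regular, with $L\ge2$.
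\begin{itemize}
\item[(i)] For each $0<b<4$ there are constants $K,c>0$, depending only on $b$, such that all these states satisfy
\[
|w(x)|\le K\exp\big(-cL\,e^{-|x|/b}\big),\qquad x\in\R .
\]
\item[(ii)] There is an absolute constant $\epsilon_0>0$ such that, for any $x_0\ge4\log L$, one of these states has $|w(x_0)|\ge\epsilon_0$.
\end{itemize}
\end{theorem}

Restoring $\kappa$, the correlations are thermal for separations up to $(b'/\kappa)\log L$, for any $b'<4$, with an error that decreases faster than any power of $L$. At $(4/\kappa)\log L$ the error need not tend to zero, although the thermal correlator is only of order $L^{-2}$ there.

To prove (i), let $k$ be the largest odd integer below $L$, so that $k\ge L/3$. By (\ref{Hp}) the moments of $N-n$ vanish up to order $k$. For odd $j\le k$, (\ref{sign}) and $|n-n_0|\le e^{-2\pi|\nu|}$ give
\begin{equation}\label{tails}
\int|\nu|^j|N-n|\,d\nu\le2\int|\nu|^j|n-n_0|\,d\nu\le\frac{j!}{(2\pi)^j},
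\qquad
\int_{|\nu|>j/2\pi}|N-n|\,d\nu\le\frac{j!}{j^j}.
\end{equation}
The second bound follows from the first by Chebyshev's inequality. Let $\tilde w$ be the part of $w$ that comes from $|\nu|\le k/2\pi$. It is an entire function. Divide this range at the points $|\nu|=j/2\pi$, with $j$ odd, and use the second bound. For $|{\rm Im}\,x|\le\pi b/2$ we find
\[
|\tilde w(x)|\le K_1=2+\sum_{j\ {\rm odd}}e^{b(j+2)/4}\,\frac{j!}{j^j}.
\]
By Stirling's formula the series converges, because $b<4$.

On the real axis $|w-\tilde w|\le2^{-k}$, since $k!/k^k\le2^{1-k}$. On $[-1,1]$, Taylor's formula and the first bound in (\ref{tails}) give $|w|\le(2\pi)^{-k}$, and hence $|\tilde w|\le K_12^{-k}$. Appendix B shows that these two bounds on $\tilde w$ imply $|\tilde w(x)|\le K_1\exp(-c'k\,e^{-|x|/b})$ for real $x$, with $c'>0$ depending only on $b$. Adding the bound on $w-\tilde w$ we obtain (i).

To prove (ii), take
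\[
w(x)=\epsilon\,\tanh^{2L}\!\left(\frac x8\right)\left[e^{-(x-x_0)^2}+e^{-(x+x_0)^2}\right].
\]
This function is real and even, and so is $N-n=\int e^{i\nu x}w(x)\,dx$. In the strip $|{\rm Im}\,x|\le2\pi$ the function $\tanh(x/8)$ is holomorphic, with modulus at most one. Shifting the contour to the edges of the strip gives
\[
|N-n|\le2\sqrt\pi\,e^{4\pi^2}\epsilon\;e^{-2\pi|\nu|}.
\]
Since $\min(n,1-n)\ge\half e^{-2\pi|\nu|}$, we have $0\le N\le1$ for some $\epsilon>0$ independent of $L$ and $x_0$. The spins up to $L$ are regular, because $w$ vanishes to order $2L$ at the origin. Finally, for $x_0\ge4\log L$,
\[
w(x_0)\ge\epsilon\left(\frac{L-1}{L+1}\right)^{2L}\ge\frac\epsilon{81}.
\]
This proves Theorem \ref{finite}.

\section{Thermality and $W_{1+\infty}$ algebra}

It was argued in \cite{I,II,III} that the thermal spectrum is due to the $W$ structure of the currents and not to anomalies. The results above give this claim a precise form. The anomalous currents, of spins one and two, fix only two coefficients in (\ref{inv}). Each further even spin supplies a condition that does not follow from all the others together. For instance, (\ref{pert}) with $h=p_3$ has exactly Hawking's fluxes of charge and energy, and is regular in every spin but four. Yet it is not thermal.

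It was also observed in III that any bilinear with $s-1$ derivatives gives the same flux at infinity, up to normalization. At the horizon the choice does matter. In a stationary state such a bilinear measures $N-n$ against a polynomial of degree $s-1$. Orthogonal polynomials for a given weight are unique up to normalization, and for the thermal weight $\rho$ they are the ones produced by the $W_{1+\infty}$ currents. The same squared binomial coefficients lead to the continuation in spin (\ref{spin}). The criterion (\ref{cond}) is a statement about this basis.

Let us end with the limits of the analysis. Mean values of bilinears depend only on the two--point function, so we make no claim about higher correlators. As in III, we have worked with one partial wave in the near--horizon theory. Greybody factors and the sum over partial waves are not included, and we have not treated the bosonic currents of \cite{I,II}.

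\appendix
\section{Bateman polynomials}

The formulas of this Appendix are classical \cite{Bateman,Koelink}. We derive them in our normalization. For a bounded function $P$ on $(0,1)$ define
\[
{\cal B}[P](\nu)=\frac{\cosh\pi\nu}\pi\int_0^1P(y)\,y^{-\frac12+i\nu}(1-y)^{-\frac12-i\nu}\,dy .
\]
Euler's beta integral gives ${\cal B}[y^k(1-y)^{\ell-k}]=(\half+i\nu)_k(\half-i\nu)_{\ell-k}/\ell!$. The Legendre polynomials satisfy $P_\ell(1-2y)=\sum_k(-1)^k\binom\ell k^2y^k(1-y)^{\ell-k}$. Therefore
\[
p_\ell=i^\ell\,{\cal B}[P_\ell(1-2y)] .
\]
In the variable $\xi=\log\frac y{1-y}$ we have
\[
\pi\sech(\pi\nu)\,{\cal B}[P](\nu)=\int P(y)\sqrt{y(1-y)}\;e^{i\nu\xi}\,d\xi,\qquad dy=y(1-y)\,d\xi .
\]
By Plancherel's theorem, ${\cal B}$ extends to a unitary map from $L^2(0,1)$ onto $L^2(\rho\,d\nu)$. So (\ref{orth}) and completeness follow from the same properties of the Legendre polynomials.

The Legendre generating function gives
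\[
G(\zeta,\nu)={\cal B}\big[((1-\zeta)^2+4\zeta y)^{-1/2}\big].
\]
The series in (\ref{G}) converges both pointwise and in $L^2(\rho\,d\nu)$, since $|P_\ell|\le1$. Put $Z=4\zeta/(1-\zeta)^2$. For small $\zeta$ we may expand in powers of $y$, which gives
\[
G=\frac1{1-\zeta}\sum_{j\ge0}\frac{(\half)_j\,(\half+i\nu)_j}{j!^2}\,(-Z)^j
=\frac1{\pi(1-\zeta)}\int_0^\pi\left(1+Z\sin^2\frac\vartheta2\right)^{-\frac12-i\nu}d\vartheta .
\]
In the last step we used that the average of $\sin^{2j}(\vartheta/2)$ is $(\half)_j/j!$. Since $(1-\zeta)^2(1+Z\sin^2\frac\vartheta2)=|1-\zeta e^{i\vartheta}|^2$, this is (\ref{G}). Both sides are real analytic in $\zeta$, so the identity holds for all $0\le\zeta<1$.

\section{An estimate in a strip}

Let $\tilde w$ be holomorphic and bounded by $K_1$ for $|{\rm Im}\,x|<\pi b/2$, and let $|\tilde w|\le K_12^{-k}$ on $[-1,1]$. We use the standard two--constants argument. The map $\tau=\tanh(x/2b)$ sends the strip onto the unit disc, and $[-1,1]$ onto a slit. Let $\varpi$ be the harmonic function in the slit disc which equals 1 on the slit and 0 on the unit circle. Since $\log|\tilde w|$ is subharmonic,
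\[
|\tilde w|\le K_1\,2^{-k\varpi}.
\]
Choose $\tau_0<1$ such that the slit lies in $|\tau|<\tau_0$. On $|\tau|\le\tau_0$ the function $\varpi$ has a positive minimum $\varpi_0$. By the maximum principle, $\varpi\ge\varpi_0\log|\tau|/\log\tau_0$ for $\tau_0\le|\tau|<1$. For real $x$ we have $-\log|\tau|\ge2e^{-|x|/b}$. Hence $\varpi\log2\ge c'e^{-|x|/b}$ on the whole real axis, with $c'>0$ depending only on $b$. This is the estimate used in section 6.

\end{document}
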